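\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{thms}{Theorem}[section]
\newtheorem{lemma}[thms]{Lemma}
\newtheorem{proposition}[thms]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cp}{\operatorname{Cap}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\lc}{\lesssim}
\newcommand{\gc}{\gtrsim}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Spheres with prescribed radii]{Hausdorff measure of sets containing\\ circles and spheres with prescribed radii}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E\subset[1,2]$ be compact and $0<\beta<1$. We determine when every set in $\R^d$ that contains a sphere of each radius in $E$ has positive $(d-1+\beta)$-dimensional Hausdorff measure. The least Hausdorff content of such a set is comparable to the nonlinear Riesz capacity $C_{\alpha,p}(E)$, where $\alpha p=1-\beta$, with $p=1+2\beta$ in the plane and $p=1+\beta$ for $d\ge3$. No regularity of $E$ is assumed. The result extends to a wide class of gauge functions, and to planar Kakeya sets with a prescribed set of directions.
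\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $d\ge2$ and let $S(x,r)$ be the sphere in $\R^d$ with center $x$ and radius $r$. For a nonempty compact set $E\subset[1,2]$ let $\cK(E)$ be the class of all sets $K\subset\R^d$ which contain a sphere of radius $r$ for every $r\in E$. The centers are arbitrary. For a gauge function $h$, the Hausdorff content $\cH^h_\infty(K)$ is the infimum of $\sum_i h(\rho_i)$ over all covers of $K$ by open balls of radii $\rho_i$. It vanishes exactly when the Hausdorff measure $\cH^h(K)$ does. We study the problem of determining
\[
\mathfrak m_h(E)=\inf_{K\in\cK(E)}\cH^h_\infty(K),
\]
and in particular of deciding whether $\cK(E)$ contains an $\cH^h$-null set.

Most of the earlier work concerns $E=[1,2]$. Besicovitch and Rado \cite{BR} and Kinney \cite{Ki} found planar sets of measure zero with a circle of every radius. Sets in $\cK([1,2])$ nevertheless have dimension $d$, by theorems of Kolasa and Wolff \cite{KW} for $d\ge3$ and of Wolff \cite{W1} for $d=2$. Chen, Yang and Zhong \cite{CYZ} improved the constructions in \cite{KW}, and Chen and Yang \cite{CY} recently showed that for $d\ge3$ the least volume of a $\delta$-neighborhood has order $|\log\delta|^{-1}$. For general $E$ it is known that
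\begin{equation}\label{dimbound}
\dim_H K\ge d-1+\dim_H E,\qquad K\in\cK(E);
\end{equation}
see \cite{W1}, \cite{KOV} for circles and \cite{Ob} for spheres. This bound does not say whether $K$ has positive measure in the critical dimension. As far as we know, no necessary and sufficient condition on $E$ was available in any dimension strictly between $d-1$ and $d$.

We give such a condition. It involves a capacity from nonlinear potential theory, and the capacity for circles differs from the one for spheres. For $1<p<\infty$ and $0<\alpha p<1$ the Riesz capacity of $E\subset\R$ is
\[
C_{\alpha,p}(E)=\inf\big\{\|f\|_{L^p(\R)}^p:\ f\ge0,\ |\cdot|^{\alpha-1}*f\ge1\text{ on }E\big\}.
\]
Except in \S\ref{segments}, we put
\[
\ka=2\ \text{ if } d=2,\qquad \ka=1\ \text{ if } d\ge3.
\]

\begin{thm}\label{thmpower}
Let $d\ge2$, $0<\beta<1$ and $h(t)=t^{d-1+\beta}$. Let $p=1+\ka\beta$ and $\alpha=(1-\beta)/p$. Then for all compact $E\subset[1,2]$,
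\[
\mathfrak m_h(E)\approx C_{\alpha,p}(E),
\]
with constants depending only on $d$ and $\beta$. If $C_{\alpha,p}(E)=0$ then there is a compact $K\in\cK(E)$ with $\cH^{d-1+\beta}(K)=0$.
\end{thm}

\noindent{\it Remark.} The condition suggested by the energy method is that $E$ carry a nonzero measure $\mu$ with
\begin{equation}\label{energy}
\iint|r-s|^{-\beta}\,d\mu(r)\,d\mu(s)<\infty.
\end{equation}
This is the correct condition only for $d=2$, $\beta=1/2$. For $d\ge3$, and for $d=2$, $\beta<1/2$, it is sufficient for positive measure but not necessary. For $d=2$, $\beta>1/2$, it is necessary but not sufficient. See \S\ref{examples}.

\smallskip

Theorem \ref{thmpower} is a special case of a result for general gauges.

\medskip

\noindent{\it Definition.} (i) An increasing homeomorphism $g$ of $[0,\infty)$ is {\it admissible} if $g(t)/t$ is nonincreasing.

\noindent(ii) For a finite Borel measure $\mu$ on $\R$, with total mass $|\mu|$, let
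\[
W^\mu(r)=\int_0^\infty\Big(\frac{g^{-1}(\mu(B(r,t)))}{t}\Big)^{1/\ka}\,\frac{dt}t,\qquad B(r,t)=(r-t,r+t).
\]

\noindent(iii) Let $\cp_{g,\ka}(E)$ be the supremum of $|\mu|$ over all measures $\mu$ on $E$ with
\begin{equation}\label{test}
\int W^\mu\,d\mu\le|\mu|.
\end{equation}

\begin{thm}\label{thmmain}
Let $g$ be admissible and $h(t)=t^{d-1}g(t)$. If $d=2$, assume also that $g(t)/t^\gamma$ is nonincreasing for some $\gamma<1$. Let $E\subset[1,2]$ be compact.
\begin{enumerate}
\item[(i)] Every $K\in\cK(E)$ satisfies $\cH^h_\infty(K)\gc\cp_{g,\ka}(E)$.
\item[(ii)] We have $\mathfrak m_h(E)\lc\cp_{g,\ka}(E)$. If $\cp_{g,\ka}(E)=0$ then there is a compact $K\in\cK(E)$ with $\cH^h(K)=0$.
\end{enumerate}
The constants depend only on $d$, and on $\gamma$ when $d=2$.
\end{thm}

The additional assumption in the plane is used only for (i). We do not prove (i) for planar gauges within a logarithmic factor of $t^2$.

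For regular sets the capacity is easy to evaluate. Recall that $E$ is {\it Ahlfors $\beta$-regular} if it carries a measure with $\mu(B(r,t))\approx t^\beta$ for $r\in E$ and $0<t\le1$.

\begin{thm}\label{thmreg}
Let $E\subset[1,2]$ be compact and Ahlfors $\beta$-regular, $0<\beta<1$, and let $h(t)=t^{d-1+\beta}(\log\frac1t)^b$ for small $t$. Then $\cH^h(K)>0$ for all $K\in\cK(E)$ if and only if $b>\ka\beta$.
\end{thm}

\subsection*{Methods}
For the lower bound we spread a measure over the spheres and remove the points which, at some scale, lie near too many of them. The removed mass is bounded by the left side of \eqref{test}. Sorting pairs of spheres by dyadic separation and counting radii locally is a standard step; see \cite{KW}, and \cite{AHRS} for fractal sets of radii. In the plane we need a tangency estimate which loses nothing in the thickness of the annuli. We derive it from a theorem of Marcus and Tardos \cite{MT}. The use of that theorem for approximate tangencies is due to Pramanik, Yang and Zahl \cite{PYZ}, and random sampling is used for such counts in \cite{W2}.

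The upper bound uses a digit construction of the kind found in \cite{Sa}, \cite{Ke}, \cite{KW} and \cite{CYZ}, in which different scales compress different parts of the spheres. Here the size of the part assigned to a dyadic interval depends on the interval, and is read off from an extremal measure for the capacity. The exponent $b=\beta$ also appears in a related construction for projections, in the appendix to \cite{BFVZ}.

\subsection*{Outline}
In \S\ref{prelim} we reduce Theorem \ref{thmpower} to Theorem \ref{thmmain} and prove two elementary lemmas. The two parts of Theorem \ref{thmmain} are proved in \S\ref{lower} and \S\ref{upper}. Examples and the proof of Theorem \ref{thmreg} are in \S\ref{examples}. In \S\ref{segments} we treat line segments with prescribed slopes.

\section{Preliminary results}\label{prelim}

\subsection{The capacity}
If $g$ is admissible and $0<c\le1$, then $g^{-1}(cu)\le c\,g^{-1}(u)$. Hence
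\begin{equation}\label{scaling}
W^{c\mu}\le c^{1/\ka}W^\mu.
\end{equation}
Thus $\cp_{g,\ka}(E)>0$ if and only if $E$ carries a nonzero measure with $\int W^\mu d\mu<\infty$. The range $t>1$ in the definition of $W^\mu$ gives $W^\mu\ge g^{-1}(|\mu|)^{1/\ka}$ on $E$. So \eqref{test} implies
\begin{equation}\label{mass}
|\mu|\le g(1).
\end{equation}

\begin{proof}[Theorem \ref{thmmain} implies Theorem \ref{thmpower}]
Let $g(t)=t^\beta$. Since $p'-1=1/(\ka\beta)$ and $1-\alpha p=\beta$,
\[
W^\mu(r)=\int_0^\infty\Big(\frac{\mu(B(r,t))}{t^{1-\alpha p}}\Big)^{p'-1}\frac{dt}t .
\]
Wolff's inequality (\cite{HW}, \cite[\S4.5]{AH}) states that $\int W^\mu d\mu\approx\||\cdot|^{\alpha-1}*\mu\|_{p'}^{p'}$. By duality (\cite[\S2.5]{AH}), $C_{\alpha,p}(E)$ is the supremum of $\||\cdot|^{\alpha-1}*\mu\|_{p'}^{-p}$ over probability measures on $E$. By homogeneity, $\cp_{g,\ka}(E)$ is the supremum of $(\int W^\mu d\mu)^{1-p}$ over the same measures. So the two capacities are comparable.
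\end{proof}

\subsection{Separated cubes}
We describe spheres by points $z=(x,r)$ of $P=\R^d\times[1,2]$. Write $S_z=S(x,r)$, let $S_z^\rho$ be its open $\rho$-neighborhood, and let $\sigma_z$ be its normalized surface measure.

Fix a generation of half-open dyadic cubes in $\R^{d+1}$ of diameter at most $1/4$, and call these the {\it top cubes}. For dyadic subcubes $Q,Q'$ of the same top cube write $Q\sim Q'$ if they have the same side length, their closures are disjoint, and the closures of their parents meet. Let $t_Q$ be the side length of $Q$, and let $Q^*$ be the concentric triple of the parent of $Q$. If $Q\sim Q'$ then $Q\cup Q'\subset Q^*$ and $|z-z'|\approx t_Q$ for $z\in Q$, $z'\in Q'$. Each $Q$ is related to $O(1)$ cubes $Q'$.

\begin{lemma}\label{whitney}
Let $m$ be a finite nonatomic measure on a top cube $Q_0$ with $m(Q_0)>1$. Then
\[
m(Q_0)\le2\sum_{\substack{Q\sim Q'\\ m(Q^*)>1/2}}\min(m(Q),1)\min(m(Q'),1).
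\]
\end{lemma}

\begin{proof}
Fix $z\in Q_0$, let $Q_0\supset Q_1\supset\dots$ be the dyadic cubes containing $z$, and let $N_i$ be the triple of $Q_i$. Then $m(N_i)\to0$ and $Q_i^*=N_{i-1}$. The set $Q_0\cap N_{i-1}\setminus N_i$ is the disjoint union of the cubes $Q'\sim Q_i$.

Let $j\ge1$ be minimal with $m(Q_j)\le1$, so that $m(N_{j-1})>1$. Let $J\ge j$ be minimal with $m(N_J)\le1/2$. For $j\le i\le J$ we have $m(Q_i)\le1$ and $m(Q_i^*)>1/2$. Moreover
\[
\sum_{i=j}^J\sum_{Q'\sim Q_i}\min(m(Q'),1)\ge\min\big(m(N_{j-1})-m(N_J),1\big)\ge\tfrac12.
\]
Now integrate with respect to $dm(z)$.
\end{proof}

\subsection{Two annuli}
In the plane let $e(\phi)=(\cos\phi,\sin\phi)$. Angles are taken modulo $2\pi$. If $x'-x=De(\psi)$ and $x+se(\phi)=x'+s'e(\phi')$, the law of cosines gives
\begin{equation}\label{cos}
\begin{aligned}
2sD\,(1-\cos(\phi-\psi))&=(D-s+s')(s+s'-D),\\
2s'D\,(1-\cos(\phi'-\psi))&=(D-s+s')(s+s'+D),\\
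2sD\,(1+\cos(\phi-\psi))&=(D+s-s')(s+s'+D).
\end{aligned}
\end{equation}
The next lemma is well known (cf. \cite{KW}, \cite{W1}). In it $c_0>0$ is a small constant depending on $d$.

\begin{lemma}\label{annuli}
Let $Q\sim Q'$ have side length $t$, and let $\rho\le c_0t$. Let $z=(x,r)$ and $z'=(x',r')$ be points of $P$, one in each cube, with $r\ge r'$ and $S_z^\rho\cap S_{z'}^\rho\ne\emptyset$. Then $D:=|x-x'|\approx t$, and the following hold.

(i) If $d\ge3$ then $|S_z^\rho\cap S_{z'}^\rho|\lc\rho^2/t$.

(ii) Let $d=2$, $x'-x=De(\psi)$, $\Delta=|D-r+r'|$ and $\ell^2\approx(\Delta+\rho)/t$. Then
\[
|S_z^\rho\cap S_{z'}^\rho|\lc\frac{\rho^2}{\ell t}.
\]
Each point of the intersection has polar angle $\psi+O(\ell)$, both about $x$ and about $x'$.
\end{lemma}

\begin{proof}
Since the annuli meet, $r-r'\le D+2\rho$, and so $D\approx t$. Fix $s$ with $|s-r|<\rho$. For unit vectors $e$, the condition $x+se\in S_{z'}^\rho$ confines $e\cdot(x'-x)/D$ to an interval of length $O(\rho/t)$. For $d\ge3$ these $e$ form a set of measure $O(\rho/t)$, which proves (i).

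For $d=2$ the assertion on angles follows from the first two identities in \eqref{cos}. It gives the area bound if $\Delta<4\rho$, since then $\ell\approx\rho/(\ell t)$. If $\Delta\ge4\rho$, the first and third identities show that $|\sin(\phi-\psi)|\gc\ell$ on the intersection. So for each $s$ the angles $\phi$ form a set of measure $O(\rho/(\ell t))$.
\end{proof}

\section{Lower bounds: The role of tangencies}\label{lower}

Part (i) of Theorem \ref{thmmain} rests on the following estimate. It is essential that the logarithm in \eqref{bil2} involves only $n$, and not $t/\rho$.

\begin{proposition}\label{bilinear}
Let $Q\sim Q'$ have side length $t$, let $0<\rho\le1/2$ and $n\ge1$. Let $m$, $m'$ be measures of mass at most $n$ on $Q\cap P$, $Q'\cap P$, and put
\[
F(y)=m(\{z:y\in S_z^\rho\}),\qquad F'(y)=m'(\{z:y\in S_z^\rho\}).
\]
Then $X=\int\min(F,1)\min(F',1)\,dy$ satisfies
\begin{align}
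X&\lc n^2\rho^2t^{-1}&&\text{if }d\ge3,\label{bil3}\\
X&\lc n^{3/2}(\log2n)^2\rho^{3/2}t^{-1/2}&&\text{if }d=2.\label{bil2}
\end{align}
\end{proposition}

If $\rho>c_0t$, both bounds follow from $X\le\int F\lc n\rho$. If $\rho\le c_0t$ and $d\ge3$, we use $X\le\int FF'$ and Lemma \ref{annuli}. In the next two subsections we therefore assume that $d=2$ and $\rho\le c_0t$, and that $m$, $m'$ are nonzero.

\subsection{Counting tangencies}
Fix $(x_0,r_0)\in Q$. For $z=(x,r)\in Q\cup Q'$ consider the rescaled support function
\[
u_z(\phi)=t^{-1}\big(r-r_0+(x-x_0)\cdot e(\phi)\big).
\]
These functions are bounded in $C^2$. If $z$, $z'$ lie in different cubes and $x'-x=De(\psi)$, then $w=u_z-u_{z'}$ satisfies
\begin{equation}\label{w}
w(\phi)=t^{-1}\big(r-r'-D\cos(\phi-\psi)\big),\qquad |w|+|w'|+|w''|\approx1.
\end{equation}

Let $0<\ell\lc1$. An {\it $\ell$-cell} is a triple
\[
R=(\theta,v_0,v_1)\in(\ell\Z\cap[0,2\pi))\times\ell^2\Z\times\ell\Z.
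\]
We say that $z$ is {\it incident} to $R$ if
\[
|u_z(\theta)-v_0|\le C_1\ell^2,\qquad|u_z'(\theta)-v_1|\le C_1\ell.
\]
For $z,z',\psi,\ell$ as in Lemma \ref{annuli}(ii) and $|\theta-\psi|\le\ell$, formula \eqref{w} gives $|w(\theta)|\lc\ell^2$ and $|w'(\theta)|\lc\ell$. We fix $C_1$ so large that each such pair is incident to a common $\ell$-cell with $|\theta-\psi|\le\ell$.

We shall use the following theorem of Marcus and Tardos \cite{MT}: {\it any $N$ circles in general position can be cut at $O(N^{3/2}\log2N)$ points into arcs, no two of which meet more than once.}

\begin{lemma}\label{count}
Let $Z\subset Q\cap P$ and $Z'\subset Q'\cap P$ have at most $N$ elements each. Then $O(N^{3/2}\log2N)$ $\ell$-cells are incident both to a point of $Z$ and to a point of $Z'$.
\end{lemma}

\begin{proof}
We may assume that $\ell$ is small, since otherwise only $O(1)$ cells are incident to any point of $Q$. Let $z$ and $z'$, one from each set, be incident to $R=(\theta,v_0,v_1)$. Then $|w(\theta)|\lc\ell^2$ and $|w'(\theta)|\lc\ell$. By \eqref{w} we get $D\approx t$ and $|\sin(\theta-\psi)|\lc\ell$. Interchanging $z$ and $z'$ replaces $\psi$ by $\psi+\pi$, so we may assume $|\theta-\psi|\lc\ell$. It follows that
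\[
|r-r'-D|\le C_2\ell^2t.
\]
Let $s=r$ and $s'=r'+2C_2\ell^2t$. Then $s>s'$ and $C_2\ell^2t\le D-s+s'\le3C_2\ell^2t$. So $S(x,s)$ and $S(x',s')$ cross at two points. By \eqref{cos}, both points are interior to the arc $\{|\phi-\theta|\le C_3\ell\}$ of each circle.

Now take the circles $S(x,r)$ and $S(x,r+2C_2\ell^2t)$ for all $(x,r)\in Z\cup Z'$. A sufficiently small change of the radii puts them in general position and preserves the crossings just described. Cut them according to the Marcus--Tardos theorem. For each cell $R$ to be counted, one of the two arcs above contains a cut point, because these arcs meet twice. We charge $R$ to that point.

A cut point determines a point $z\in Z\cup Z'$ and an angle $\phi$. Any cell charged to it is incident to $z$ and has $|\theta-\phi|\le C_3\ell$. There are $O(1)$ such cells.
\end{proof}

\subsection{Proof of \eqref{bil2}}
For a cell $R$ let $a_R$ and $a_R'$ be the $m$-measure and the $m'$-measure of the set of incident points. Let $A=2^{-j}n$ with $j\ge0$. Choose $2^j$ points with law $m/|m|$ and $2^j$ points with law $m'/|m'|$, all independently. The first sample contains a point incident to $R$ with probability at least
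\[
1-(1-a_R/n)^{2^j}\gc\min(a_R/A,1),
\]
and similarly for the second. Taking expectations in Lemma \ref{count} gives
\[
\sum_R\min(a_R/A,1)\min(a_R'/A,1)\lc(1+j)(n/A)^{3/2},
\]
where the sum is over the $\ell$-cells for one value of $\ell$. In particular
\begin{equation}\label{rich}
\sum_{R:\ A/2<\max(a_R,a_R')\le A}\min(a_R,a_R')\lc(1+j)\,n^{3/2}A^{-1/2}.
\end{equation}

Let $\ell_k=2^k(\rho/t)^{1/2}$ for $k\ge0$. For each pair $(z,z')$ whose annuli meet, choose $k$ with $\ell_k^2\le(\Delta+\rho)/t<4\ell_k^2$, in the notation of Lemma \ref{annuli}. Assign the pair to the first $\ell_k$-cell, in some enumeration, which is incident to both points and has $|\theta-\psi|\le\ell_k$. Let $G_R(y)$ be the $m\times m'$-measure of the pairs assigned to $R$ for which $y\in S_z^\rho\cap S_{z'}^\rho$. Then $FF'=\sum_RG_R$, and so
\[
X=\sum_RX_R,\qquad X_R=\int\frac{G_R}{\max(F,1)\max(F',1)}\,dy.
\]

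Let $R$ be an $\ell_k$-cell. By Lemma \ref{annuli},
\[
X_R\le\int G_R\lc a_Ra_R'\,\frac{\rho^2}{\ell_kt}.
\]
By the same lemma, $G_R(y)$ is at most $F'(y)$ times the $m$-measure of those $z$ incident to $R$ for which $y$ lies in the sector $|\phi-\theta|\lc\ell_k$ of $S_z^\rho$. This gives $X_R\lc a_R\ell_k\rho$. By symmetry, $X_R\lc a_R'\ell_k\rho$. Together,
\[
X_R\lc\rho^{3/2}t^{-1/2}\min(a_R,a_R')\,\min\big(2^{-k}\max(a_R,a_R'),\,2^k\big).
\]
We sum using \eqref{rich} and obtain
\begin{align*}
X&\lc n^{3/2}\rho^{3/2}t^{-1/2}\sum_{j\ge0}(1+j)\sum_{k\ge0}\min\big(2^{-k}(2^{-j}n)^{1/2},\,2^k(2^{-j}n)^{-1/2}\big)\\
&\lc n^{3/2}\rho^{3/2}t^{-1/2}\sum_{j\ge0}(1+j)\min\big(1,(2^{-j}n)^{1/2}\big).
\end{align*}
The last sum is $O((\log2n)^2)$. This completes the proof of Proposition \ref{bilinear}.\qed

\subsection{Proof of Theorem \ref{thmmain}(i)}\label{pruning}
Let $\mu_0\neq0$ be a measure on $E$ satisfying \eqref{test}. It has no atoms, since $W^{\mu_0}$ is infinite at an atom. Put $\mu=\eps\mu_0$, where the constant $\eps\le1/2$ will be chosen below.

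Cover $K\in\cK(E)$ by open balls, with union $U$. If $S(x,r)\subset U$, then $U$ contains a closed shell around $S(x,r)$. By compactness of $E$ there is a Borel map $r\mapsto x(r)$, with finitely many values, such that all the spheres $S(x(r),r)$, $r\in E$, lie in one compact subset of $U$. They are covered by finitely many of the balls. Let $\delta\in(0,1/2]$ be a lower bound for the radii of these balls. It suffices to find a measure $\nu'$ on the union of these spheres such that
\begin{equation}\label{goal}
|\nu'|\ge|\mu|/2,\qquad\nu'(B)\lc h(\rho)\ \text{ for all balls $B$ of radius }\rho\ge\delta.
\end{equation}

We first choose the scales. Let $\rho_0=\delta$, and let $\rho_{k+1}$ be the least $\rho\in(\rho_k,1/2]$ with $\rho/g(\rho)=2\rho_k/g(\rho_k)$. We stop when there is no such $\rho$. Then $\rho_{k+1}\ge2\rho_k$, and for every $\rho\in[\delta,1/2]$ there is a $k$ with
\begin{equation}\label{scales}
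\rho_k\le\rho,\qquad g(\rho_k)/\rho_k\le2g(\rho)/\rho.
\end{equation}

Fix a top cube $Q_0$. Let $\bar\mu$ be the restriction to $Q_0$ of the image of $\mu$ under $r\mapsto(x(r),r)$, and let $\nu=\int\sigma_z\,d\bar\mu(z)$. For $\rho\in\{\rho_k\}$ define
\[
Y_\rho=\big\{y:\ \bar\mu(\{z:y\in S_z^{\rho/2}\})>g(\rho)\big\}.
\]
Let $\nu_{Q_0}'$ be the restriction of $\nu$ to the complement of $\bigcup_kY_{\rho_k}$, and let $\nu'$ be the sum of these measures over all top cubes.

If a ball of radius $\rho_k/4$ contains a point outside $Y_{\rho_k}$, then the spheres meeting it have $\bar\mu$-measure at most $g(\rho_k)$. So every ball of this radius has $\nu'_{Q_0}$-measure $O(\rho_k^{d-1}g(\rho_k))$. A ball $B$ of radius $\rho\in[\delta,1/2]$ is covered by $O((\rho/\rho_k)^d)$ such balls, with $k$ as in \eqref{scales}. It meets spheres from only $O(1)$ top cubes. Hence $\nu'(B)\lc h(\rho)$. For $\rho>1/2$ this bound follows from \eqref{mass}.

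It remains to estimate the removed mass. Fix $\rho=\rho_k$. Let $m_y$ be the restriction of $\bar\mu/g(\rho)$ to $\{z:y\in S_z^\rho\}$. We have $|m_y|>1$ for all $y$ within distance $\rho/2$ of $Y_\rho$. Therefore $\rho\,\sigma_z(Y_\rho)\lc|S_z^\rho\cap\{y:|m_y|>1\}|$, and integration in $z$ gives
\[
\nu(Y_\rho)\lc\frac{g(\rho)}\rho\int_{|m_y|>1}|m_y|\,dy.
\]
Put $b_Q=2\bar\mu(Q^*)$ and $\rho_Q=g^{-1}(b_Q)$. We apply Lemma \ref{whitney} to $m_y$. The condition $m_y(Q^*)>1/2$ can hold only if $\rho<\rho_Q$. For such $Q$ we apply Proposition \ref{bilinear} to the restrictions of $\bar\mu/g(\rho)$ to $Q$ and $Q'$, with $n=b_Q/g(\rho)\geq 1$. Then we sum over $k$.

For $d\ge3$ the contribution of $Q$ is at most a constant times
\[
\frac{b_Q^2}{t_Q}\sum_{\rho_k<\rho_Q}\frac{\rho_k}{g(\rho_k)}\le\frac{2b_Q^2}{t_Q}\,\frac{\rho_Q}{g(\rho_Q)}=2b_Q\,\frac{\rho_Q}{t_Q}.
\]
For $d=2$ we have $n=g(\rho_Q)/g(\rho_k)\le(\rho_Q/\rho_k)^\gamma$. The contribution of $Q$ is then at most a constant times
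\[
b_Q\Big(\frac{\rho_Q}{t_Q}\Big)^{1/2}\sum_{\rho_k<\rho_Q}\Big(\frac{\rho_k}{\rho_Q}\Big)^{(1-\gamma)/2}\Big(\log\frac{2\rho_Q}{\rho_k}\Big)^2\lc b_Q\Big(\frac{\rho_Q}{t_Q}\Big)^{1/2}.
\]
In both cases
\[
\sum_k\nu(Y_{\rho_k})\lc\sum_{Q\subsetneq Q_0}\bar\mu(Q^*)\Big(\frac{g^{-1}(b_Q)}{t_Q}\Big)^{1/\ka}.
\]
If $(x,r)\in Q^*$ then $b_Q\le2\mu(B(r,6t_Q))$. Each point lies in $O(1)$ of the sets $Q^*$ of each generation. So the right side is $O(\int W^{2\mu}(r)\,d\bar\mu(x,r))$. Summing over the top cubes and using \eqref{scaling} and \eqref{test}, we find
\[
|\mu|-|\nu'|\lc\int W^{2\mu}\,d\mu\le(2\eps)^{1/\ka}|\mu|.
\]
For a sufficiently small constant $\eps$ this proves \eqref{goal}.\qed

\section{Constructions: Proof of Theorem \ref{thmmain}(ii)}\label{upper}

In this section $g$ is any admissible function. For $\om\in\{0,1\}^{\mathbb N}$ let $r(\om)=1+\sum_{j\ge1}\om_j2^{-j}$, and let $\Omega$ be the compact set $\{\om:r(\om)\in E\}$. A {\it cylinder} $I$ of generation $j\ge0$ is the set of sequences with prescribed first $j$ digits. We put $|I|=2^{-j}$, and write $I_j(\om)$ for the cylinder of generation $j$ containing $\om$. A {\it weight} is a family of numbers $\la_I\in[0,1]$ indexed by the cylinders. Its cost is
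\[
\cost(\la)=\sum_Ic_I(\la_I),\qquad c_I(u)=u\,g(u^\ka|I|).
\]

\subsection{Weights from the capacity}

\begin{lemma}\label{dual}
For every $\eta>0$ there is a finitely supported weight with $\sum_{I\ni\om}\la_I\ge1$ for all $\om\in\Omega$ and
\[
\cost(\la)\le C\cp_{g,\ka}(E)+\eta.
\]
\end{lemma}

\begin{proof}
Let $\psi_I(u)=(g^{-1}(u)/|I|)^{1/\ka}$ and $\Psi_I(u)=\int_0^u\psi_I$. Fix $N$, and choose one point of $\Omega$ in each cylinder of generation $N$ that meets $\Omega$. Among all measures $m$ on this finite set maximize
\[
|m|-\sum_{|I|\ge2^{-N}}\Psi_I(m(I)).
\]
A maximizer $m_N$ exists because $\Psi_I(u)/u\to\infty$. Put $\la_I=\psi_I(m_N(I))$ for $|I|\ge2^{-N}$, and $\la_I=0$ otherwise. Differentiation with respect to the point masses shows that $\sum_{I\ni\om}\la_I\ge1$ on $\Omega$, with equality $m_N$-almost everywhere. In particular $\la_I\le1$. Since $g(\la_I^\ka|I|)=m_N(I)$ for $|I|\ge 2^{-N}$,
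\begin{equation}\label{equil}
\cost(\la)=\sum_{|I|\ge2^{-N}}m_N(I)\psi_I(m_N(I))=|m_N|.
\end{equation}
The bound $\la_I\le1$ in generation $0$ also gives $|m_N|\le g(1)$.

Let $m$ be a weak limit of a subsequence of the $m_N$. By \eqref{equil} it suffices to show $|m|\lc\cp_{g,\ka}(E)$. Cylinders are open and closed, so Fatou's lemma and \eqref{equil} give
\[
\sum_Im(I)\psi_I(m(I))\le|m|.
\]
Let $\mu$ be the image of $m$ under $\om\mapsto r(\om)$. Let $\tilde I$ be a cylinder of largest measure among $I$ and its at most two neighbors in the same generation. If $\om\in I$ and $t\le|I|$, then $\mu(B(r(\om),t))\le3m(\tilde I)$. The range $t>1$ is controlled by the term of generation $0$. Hence
\[
\int W^{\mu/3}d\mu\lc\sum_Im(I)\psi_I(m(\tilde I))\le\sum_Im(\tilde I)\psi_{\tilde I}(m(\tilde I))\le3|m|.
\]
By \eqref{scaling}, a fixed positive multiple of $\mu$ satisfies \eqref{test}.
\end{proof}

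\subsection{Choice of the centers}\label{centers}
We fix a Lipschitz map $v:\R\to\R^d$ of period $1/2$ such that for every unit vector $e$ the equation $e\cdot v(\tau)=1$ has a solution. For $d=2$ let $v(\tau)=(\cos4\pi\tau,\sin4\pi\tau)$. For $d\ge3$ let $v$ be a closed curve on $S(0,2)$ which passes within distance $1/2$ of every point of that sphere. A solution then exists by the intermediate value theorem.

Let $\la$ be a weight such that
\begin{equation}\label{notsmall}
\la_I=0\quad\text{or}\quad\la_I\ge|I|/4,\qquad\text{for every }I.
\end{equation}
Put $\Lambda_I=\sum_{J\supsetneq I}\la_J$ and
\[
x(\om)=-\sum_{j\ge0}\om_{j+1}2^{-j-1}v(\Lambda_{I_j(\om)}),\qquad K=\bigcup_{\om\in\Omega}S(x(\om),r(\om)).
\]
Since $x(\om)$ is continuous, $K$ is a compact set in $\cK(E)$. If $\la_I>0$ let
\[
K_I=\big\{x(\om)+r(\om)e:\ \om\in I,\ |e|=1,\ e\cdot v(\tau)=1\text{ for some }\tau\in[\Lambda_I,\Lambda_I+\la_I]\big\},
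\]
and otherwise let $K_I=\emptyset$. For fixed $\om$ the intervals $[\Lambda_I,\Lambda_I+\la_I]$, $I\ni\om$, are consecutive. Once they cover a period of $v$, the corresponding sets $K_I$ cover $S(x(\om),r(\om))$.

\begin{lemma}\label{pieces}
If \eqref{notsmall} holds then $\sum_I\cH^h_\infty(K_I)\lc\cost(\la)$.
\end{lemma}

\begin{proof}
Let $\vartheta=2/(2\ka+1)$, so that $\ka\vartheta<1<(\ka+1)\vartheta$. Define
\[
L_I=\sup_{J\subset I}\la_J(|J|/|I|)^\vartheta,\qquad\delta_I=L_I^\ka|I|.
\]
Then $\la_I\le L_I\le1$. For $J\subset I$ and $q=|J|/|I|$, admissibility of $g$ gives
\[
c_I(\la_Jq^\vartheta)=\la_Jq^\vartheta g\big(\la_J^\ka|J|\,q^{\ka\vartheta-1}\big)\le q^{(\ka+1)\vartheta-1}c_J(\la_J).
\]
Summing first over $I\supset J$, we obtain
\begin{equation}\label{majorant}
\sum_IL_I\,g(\delta_I)=\sum_Ic_I(L_I)\lc\cost(\la).
\end{equation}

Let $I$ be of generation $j$, with $\la_I>0$. Let $x_I$, $r_I$ be the values of $x(\om)$, $r(\om)$ at the sequence in $I$ whose remaining digits are $0$. Take $y=x(\om)+r(\om)e\in K_I$, with $\tau$ as in the definition of $K_I$. Then $y=x_I+r_Ie+\xi$, where
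\[
\xi=\sum_{i\ge0}\om_{j+i+1}2^{-j-i-1}(e-v_i),\qquad v_i=v(\Lambda_{I_{j+i}(\om)}).
\]
Since $\la_{I_{j+i}(\om)}\le2^{\vartheta i}L_I$, we have $|v_i-v(\tau)|\lc2^{\vartheta i}L_I$.

If $d\ge3$, then $e\cdot(e-v_i)=e\cdot(v(\tau)-v_i)$, so $|e\cdot\xi|\lc L_I|I|$. Also $|\xi|\lc|I|\lc L_I$, by \eqref{notsmall}. If $d=2$, then $e=v(\tau)$ and $e\cdot(e-v_i)=|e-v_i|^2/2$. Since $2\vartheta<1$, we get $|e\cdot\xi|\lc L_I^2|I|$ and $|\xi|\lc L_I|I|$. In both cases
\[
\big||y-x_I|-r_I\big|\lc|e\cdot\xi|+|\xi|^2\lc\delta_I,\qquad|\xi|\lc L_I.
\]
Furthermore, $e$ is within $O(\la_I)$ of the set $\Gamma=\{e':|e'|=1,\ e'\cdot v(\Lambda_I)=1\}$. This set is a point if $d=2$, and a $(d-2)$-sphere of radius $\sqrt3/2$ if $d\ge3$.

Thus $K_I$ lies within $O(\delta_I)$ of $S(x_I,r_I)$ and within $O(L_I)$ of $x_I+r_I\Gamma$. As $\delta_I\le L_I$, it is covered by $O(L_I\delta_I^{1-d})$ balls of radius $\delta_I$. So $\cH^h_\infty(K_I)\lc L_Ig(\delta_I)$, and \eqref{majorant} finishes the proof.
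\end{proof}

\subsection{Conclusion of the proof}
Take the weight of Lemma \ref{dual} and replace by $0$ all entries with $\la_I<|I|/4$. This lowers each sum $\sum_{I\ni\om}\la_I$ by at most $1/2$. The new weight satisfies \eqref{notsmall}, and its sums on $\Omega$ are at least one period of $v$. So $K\subset\bigcup_IK_I$. Lemma \ref{pieces} gives $\cH^h_\infty(K)\lc\cp_{g,\ka}(E)+\eta$, and the first assertion follows.

Suppose now that $\cp_{g,\ka}(E)=0$. Then Lemma \ref{dual} provides weights of arbitrarily small cost. As the cost tends to $0$, so does each individual entry. Given $N$, we may therefore also delete all entries of generation less than $N$ and still have $\sum_{I\ni\om}\la_I\ge1/4$ on $\Omega$. In this way we choose weights $\la^{(1)},\la^{(2)},\dots$ satisfying \eqref{notsmall}, supported in disjoint finite ranges of generations, with $\cost(\la^{(n)})\le2^{-n}$.

Their sum $\la$ has finite cost, and $\sum_{I\ni\om}\la_I=\infty$ on $\Omega$. The associated set $K$ is therefore contained in $\bigcup_{|I|\le2^{-N}}K_I$ for every $N$. By Lemma \ref{pieces}, $\cH^h_\infty(K)$ is bounded by every tail of a convergent series. Hence $\cH^h(K)=0$.\qed

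\section{Examples}\label{examples}

\begin{lemma}\label{uniform}
Let $f$ be positive and increasing on $(0,1]$. Suppose that $E$ carries a nonzero measure $\mu$ with $\mu(B(r,t))\lc f(t)$, and that $E$ can be covered by $O(1/f(t))$ intervals of length $t$, for $0<t\le1$. Then $\cp_{g,\ka}(E)>0$ if and only if, for some $c>0$,
\begin{equation}\label{integral}
\int_0^1\Big(\frac{g^{-1}(cf(t))}t\Big)^{1/\ka}\frac{dt}t<\infty.
\end{equation}
\end{lemma}

\begin{proof}
If \eqref{integral} holds, a small multiple of $\mu$ has bounded potential. Conversely, let $m\ne0$ be any measure on $E$. For each $t$ cover $E$ by at most $C/f(t)$ disjoint half-open intervals of length $t$. Let $c=|m|/(2C)$. The intervals of measure at least $cf(t)$ carry at least half of the mass of $m$, and $m(B(r,t))\ge cf(t)$ on each of them. So $\int W^mdm$ is at least $|m|/2$ times the integral in \eqref{integral}.
\end{proof}

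\begin{proof}[Proof of Theorem \ref{thmreg}]
For large $A$, the function $g(t)=t^\beta(\log(A+1/t))^b$ satisfies the hypotheses of Theorem \ref{thmmain}. Take $f(t)=t^\beta$ in Lemma \ref{uniform}. For small $t$ we have $g^{-1}(ct^\beta)\approx t(\log\frac1t)^{-b/\beta}$. So \eqref{integral} holds exactly when $b>\ka\beta$.
\end{proof}

We now justify the remark after Theorem \ref{thmpower}. Say that $E$ has property $(\ell^q)$ if it carries a nonzero measure $\mu$ such that the sequence $(2^{j\beta}\mu(B(r,2^{-j})))_{j\ge0}$ lies in $\ell^q$ for $\mu$-almost every $r$. We may restrict $\mu$ to a set on which the $\ell^q$ sums are bounded. It follows that $C_{\alpha,p}(E)>0$ is equivalent to $(\ell^{1/(\ka\beta)})$, and that \eqref{energy} is equivalent to $(\ell^1)$. The inclusions between the spaces $\ell^q$ give the stated implications.

To see that they are strict, let $a>0$. Let $E$ be a symmetric Cantor set with $2^n$ intervals of length $(2^{-n}n^a)^{1/\beta}$ at stage $n$, for all large $n$. Lemma \ref{uniform} applies with $f(t)\approx t^\beta(\log\frac2t)^{-a}$. It shows that $C_{\alpha,p}(E)>0$ exactly when $a>\ka\beta$. By the same argument, \eqref{energy} can be satisfied exactly when $a>1$. For instance, let $d=2$ and $1<a\le2\beta$. Then $E$ carries a measure of finite $\beta$-energy, and yet circles of all radii in $E$ fit into an $\cH^{1+\beta}$-null set.

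\section{An analogue for Kakeya sets with prescribed directions}\label{segments}

Molter and Rela \cite{MR} proved lower bounds, in terms of gauge functions, for Kakeya and Furstenberg sets with a fractal set of directions. Norm estimates for Kakeya averages with general measures on the directions, including a logarithmic threshold, are studied in \cite{Rad}. Our arguments give the exact condition on a compact set of directions. Let $\cK'(E)$ be the class of planar sets which contain a closed unit segment of slope $r$ for every $r\in E$.

\begin{thms}
Let $g$ be admissible, $h(t)=tg(t)$, and let $E\subset[1,2]$ be compact. Then, with absolute constants,
\[
\inf_{K\in\cK'(E)}\cH^h_\infty(K)\approx\cp_{g,1}(E).
\]
If $\cp_{g,1}(E)=0$ then there is a compact $K\in\cK'(E)$ with $\cH^h(K)=0$.
\end{thms}

\begin{proof}
We take $\ka=1$ throughout. Each of the unit segments contains a segment lying over one of the intervals $[i/5,(i+1)/5]$, $i\in\Z$. For fixed $i$, describe this segment $S_z$ by $z=(x,r)\in\R^2$, where $x$ is the height of its left endpoint. Let $\sigma_z$ be its normalized length measure.

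If $S_z^\rho$ and $S_{z'}^\rho$ meet, then $|x-x'|\lc|r-r'|+\rho$. Hence $|S_z^\rho\cap S_{z'}^\rho|\lc\rho^2/|z-z'|$, and \eqref{bil3} holds. Apart from \eqref{bil3}, the argument in \S\ref{pruning} uses three facts:
\begin{itemize}
\item $\sigma_z(B)\lc\rho^{d-1}$ for balls $B$ of radius $\rho$;
\item the $\rho/2$-neighborhood of a set $Y\subset S_z$ has volume $\gc\rho\,\sigma_z(Y)$;
\item a unit ball meets sets $S_z$ from only $O(1)$ top cubes.
\end{itemize}
All three hold here, with a separate family of top cubes for each $i$. This proves the lower bound.

For the upper bound let $v(\tau)=\sin^2(2\pi\tau)$, and define $x(\om)\in\R$ by the formula in \S\ref{centers}. Let $K$ be the union of the segments $\{(u,x(\om)+r(\om)u):0\le u\le1\}$, $\om\in\Omega$. For $\la_I>0$ let $K_I$ consist of the points with $\om\in I$ and $u\in v([\Lambda_I,\Lambda_I+\la_I])$. In the notation of Lemma \ref{pieces}, these points satisfy
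\[
|x(\om)+r(\om)u-x_I-r_Iu|\le\sum_{i\ge0}2^{-j-i-1}|u-v_i|\lc L_I|I|=\delta_I,
\]
and $u$ ranges over an interval of length $O(L_I)$. So again $\cH^h_\infty(K_I)\lc L_Ig(\delta_I)$. The rest of \S\ref{upper} applies without change.
\end{proof}

\end{document}
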